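\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal contraction rates and thresholds\\ for interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eberle proved that small perturbations of products of diffusions contract a Kantorovich distance of $\ell^1$ type at a dimension-free rate. We determine how far this theorem extends. For general $\ell^1$-Lipschitz perturbations, we obtain a rate and an interaction threshold that are both best possible for a class of curvature bounds including double wells. For scalar Langevin diffusions with superquadratic confinement and attractive interactions, we remove the smallness condition. On arbitrary weighted graphs, dimension-free contractivity is equivalent to boundedness of the susceptibility, and on transitive graphs every rate below the spectral gap is attained. In particular, $\varphi^4$ models are contractive throughout the high temperature phase.
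\end{abstract}

\section{Introduction}

Let $p_t$ be the transition kernels of a system of stochastic differential equations
\begin{equation}\label{sde}
dX^i_t=\big(b_0^i(X^i_t)+\gamma^i(X_t)\big)\,dt+dB^i_t,\qquad i=1,\dots,n,
\end{equation}
driven by independent Brownian motions $B^i$ in $\R^{d_i}$. The drifts $b_0^i$ are locally Lipschitz, and
\begin{equation}\label{kappa}
(x-y)\cdot(b_0^i(x)-b_0^i(y))\le-\tfrac12\kappa_i(|x-y|)\,|x-y|^2 .
\end{equation}
Here $\kappa_i$ is continuous on $(0,\infty)$, $r\kappa_i(r)$ is bounded near $0$, and $\liminf_{r\to\infty}\kappa_i(r)>0$. Write $|x|_1=\sum_i|x^i|$, and let $W_{\ell^1}$ be the corresponding Kantorovich distance. We ask when
\begin{equation}\label{goal}
W_{\ell^1}(\nu p_t,\nu'p_t)\le A\,e^{-ct}\,W_{\ell^1}(\nu,\nu')\qquad\text{for all }\nu,\nu'\text{ and }t\ge0
\end{equation}
holds with constants $A,c\in(0,\infty)$ that do not depend on $n$.

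Eberle \cite[Theorem 1]{E} combined the reflection coupling of Lindvall and Rogers \cite{LR} with an explicit concave distance to obtain a contraction rate for one component; see also Chen and Wang \cite{CW}. His main theorem on product spaces \cite[Theorem 7]{E} gives \eqref{goal} if the interaction $\gamma$ is sufficiently small. He remarks that the resulting bounds for interacting Langevin diffusions are not sharp, but that phase transitions make some restriction necessary. For mean-field systems the method was developed further in \cite{DEGZ}, and Liu, Wu and Zhang \cite{LWZ} found a weaker smallness condition, which they showed to be sharp for Gaussian models. Extensions to $L^p$ Wasserstein distances are studied in \cite{W20,M22,M26,X26}.

For logarithmic Sobolev inequalities, smallness conditions can often be avoided. These inequalities hold for one-dimensional chains at any temperature \cite{Z}, for $\varphi^4$ models with bounded susceptibility \cite{BD}, and for mean-field double wells up to the critical point \cite{BBD}. However, they control the distance to equilibrium. In contrast, \eqref{goal} controls the total effect of changing one coordinate of an arbitrary configuration. For attractive spin systems on $\mathbb Z^d$, one can pass from convergence to equilibrium to bounds of the latter type, because a perturbation reaches only polynomially many sites, cf.\ \cite{H,MO}. That argument breaks down on expanders and for unbounded degrees.

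We improve Eberle's product theorem in two ways. First, we find the optimal rate and threshold under his $\ell^1$-Lipschitz condition. Secondly, for attractive systems we replace smallness by a necessary and sufficient condition on the stationary distributions, with no assumption on the geometry of the interaction. The following examples indicate the scope of the results.

\begin{example}[{\bf Arbitrary perturbations of double wells}]
Let $b_0^i=-U'/2$ with $U(x)=\beta(x^4/4-x^2/2)$, so that $\kappa_i(r)=\beta(r^2/4-1)$. Let $\gamma$ be $\lambda$-Lipschitz for $|\cdot|_1$. Then \eqref{goal} holds uniformly over all systems with this $\kappa_i$ and $\lambda$ if and only if $2\lambda\int_0^\infty xe^{-U(x)}dx<1$, and Corollary \ref{corrate} gives the best rate. For large $\beta$ this threshold is $e^{-\beta/4+o(\beta)}$, compared with $e^{-\beta/2+o(\beta)}$ in \cite{E}.
\end{example}

\begin{example}[{\bf $\varphi^4$ models on general graphs}]
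Couple the same double wells by linear attractive forces along any family of weighted graphs with bounded weighted degrees. Then \eqref{goal} holds uniformly if and only if the zero-field susceptibilities are bounded (Corollary \ref{coreven}).
\end{example}

\begin{example}[{\bf Nearest neighbour and mean-field interactions}]
The two models in \cite[Corollary 9]{E} are treated there for a small coupling constant $\alpha$. In the attractive scalar case, the nearest neighbour model satisfies \eqref{goal} for every $\alpha>0$. The mean-field double well satisfies it exactly below the critical value (Corollary \ref{corex}).
\end{example}

Sections \ref{res1} and \ref{res2} contain the results. They are proved in Section \ref{pf1} and in Sections \ref{pf2}--\ref{pf4}, respectively.

\section{Main results for general interactions}\label{res1}

\subsection{Contractivity on product spaces}

In \cite{E} the distance is designed for the unperturbed drift. We build the interaction into the distance instead. For an increasing function $f$, let $\bar f(r)=\inf\{\sum_kf(r_k):\sum_kr_k=r\}$. If $f$ is concave and $f(0)=0$, then $\bar f=f$.

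\begin{thm}[{\bf Contractivity on product spaces}]\label{thmprod}
Let $c\ge0$ and $w_i>0$. Let $\psi_i$ be continuous functions with $0\le\psi_i(r)\le\mathrm{const}\cdot r$ such that
\[
\sum_iw_i|\gamma^i(x)-\gamma^i(y)|\le\sum_iw_i\,\psi_i(|x^i-y^i|)\qquad\text{for all }x,y.
\]
Suppose that $f_i\in C^1([0,\infty))$ is strictly increasing, $f_i'$ is locally absolutely continuous, $f_i(0)=0$, $0<f_i'(0)\le1$, and
\begin{equation}\label{ode}
2f_i''(r)-\tfrac12r\kappa_i(r)f_i'(r)+\psi_i(r)\le-cf_i(r)\qquad\text{for a.e. }r>0.
\end{equation}
Then the Kantorovich distance based on $d(x,y)=\sum_iw_i\bar f_i(|x^i-y^i|)$ satisfies
\[
W_d(\nu p_t,\nu'p_t)\le e^{-ct}\,W_d(\nu,\nu')\qquad\text{for all }\nu,\nu'\text{ and }t\ge0.
\]
\end{thm}

Eberle's functions $f_i$ with $\psi_i=\eps_if_i$ give back \cite[Theorem 7]{E}. Now suppose, as in \cite[Corollary 8]{E}, that the interaction is $\ell^1$-Lipschitz:
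\begin{equation}\label{lip}
\kappa_i=\kappa\quad\text{for all }i,\qquad|\gamma(x)-\gamma(y)|_1\le\lambda|x-y|_1 .
\end{equation}
In this case \eqref{ode} can be solved with equality. Let
\[
\varrho(r)=\exp\Big(-\frac14\int_0^rs\kappa(s)\,ds\Big),\qquad
(Gg)(r)=\frac12\int_0^r\frac1{\varrho(s)}\int_s^\infty g(u)\varrho(u)\,du\,ds,
\]
and define
\[
\Theta(c)=\sum_{m\ge0}c^m(G^{m+1}\id)'(0),\qquad
\lambda_*=\frac1{\Theta(0)}=\frac2{\int_0^\infty r\varrho(r)\,dr}.
\]

\begin{cor}[{\bf Perturbations of product models}]\label{corrate}
Suppose that \eqref{lip} holds with $0<\lambda<\lambda_*$. Then $c_*=\max\{c\ge0:\lambda\Theta(c)\le1\}$ is strictly positive. Theorem \ref{thmprod} applies with $c=c_*$, $w_i=1$ and $f_i=\lambda\sum_{m\ge0}c_*^mG^{m+1}\id$. Moreover, \eqref{goal} holds with $c=c_*$ and $A=A(\kappa,\lambda)$.
\end{cor}

\subsection{Optimality}

\begin{thm}[{\bf Optimality of the rate and the threshold}]\label{thmsharp}
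Suppose that $r\kappa(r)$ extends to a convex $C^1$ function on $[0,\infty)$ vanishing at $0$. Let $\lambda,A,c\in(0,\infty)$. If \eqref{goal} holds for every $n$ and every system with $d_i=1$ satisfying \eqref{kappa} and \eqref{lip}, then $\lambda<\lambda_*$ and $c\le c_*$.
\end{thm}

\begin{remark}
The function $G\,\id$ is the one used by Liu, Wu and Zhang \cite{LWZ}. In our notation their condition reads $\lambda\sup_r(G\,\id)'(r)<1$. When the supremum is attained at $0$, sufficiency of $\lambda<\lambda_*$ for mean-field systems is therefore their result. What is added here is the exact rate $c_*$, the removal of the supremum, and the converse beyond the Gaussian case.
\end{remark}

\section{Main results for attractive interactions}\label{res2}

\subsection{Contractivity and susceptibility}

By Theorem \ref{thmsharp}, one can only pass $\lambda_*$ by using the structure of the interaction. We consider the interacting Langevin diffusions of \cite[Section 3.3]{E} with scalar components. Let
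\[
H_{\tau,h}(x)=\sum_iU(x^i)+\sum_{i,j}a_{ij}V(x^i-x^j)+\frac\tau2|x|^2-h\cdot x,\qquad\tau\ge0,\ h\in\R^n,
\]
and let $\mu_{\tau,h}\propto\exp(-H_{\tau,h})$ be the stationary distribution of
\begin{equation}\label{langevin}
dX_t=-\tfrac12\nabla H_{\tau,h}(X_t)\,dt+dB_t .
\end{equation}
Eberle's model is the case $\tau=0$, $h=0$. His hypotheses, and hence his bounds, hold uniformly in $\tau$ and $h$.

We assume that $a$ is symmetric with zero diagonal, that $U,V\in C^3(\R)$ with $V$ even, and that for constants $\alpha,L,q\in(0,\infty)$,
\begin{equation}\label{ass}
\begin{gathered}
a_{ij}\ge0,\qquad\sum_ja_{ij}\le\alpha,\qquad0\le V''\le1,\qquad|V'''|\le L,\\
U''(x)\ge L^{-1}|x|^q-L,\qquad|U'''|\le L(U''+L+1).
\end{gathered}
\end{equation}
For instance, $U$ may be any polynomial of even degree at least four with positive leading coefficient. No smallness of $\alpha$ is required. We say that the \emph{susceptibility is bounded by $\chi$} if
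\begin{equation}\label{chi}
\sum_j\Cov_{\mu_{\tau,h}}(x^i,x^j)\le\chi\qquad\text{for all }i,\ \tau\ge0\text{ and }h\in\R^n,
\end{equation}
and we set $c_\chi=(2\chi)^{-1}e^{-1-L\chi}$.

\begin{thm}[{\bf Contractivity is equivalent to bounded susceptibility}]\label{thmmain}
Assume \eqref{ass}.
\begin{enumerate}
\item Suppose that \eqref{chi} holds, and let $0<c<c_\chi$. There is a constant $A$ depending only on $L,q,\alpha,\chi,c$ such that for all $\tau,h$, the synchronous coupling of two solutions of \eqref{langevin} starting at $x$ and $y$ satisfies
\[
\E|X_t-Y_t|_1\le A\,e^{-ct}\,|x-y|_1\qquad\text{for all }t\ge0.
\]
In particular, \eqref{goal} holds.
\item Conversely, if \eqref{goal} holds for given $\tau$ and $h$, then $\sum_j\Cov_{\mu_{\tau,h}}(x^i,x^j)\le A/(2c)$ for all $i$.
\item Suppose that \eqref{chi} holds and that $a$ and $h$ are invariant under a transitive group of permutations. If the spectral gap of \eqref{langevin} is at least $c_0$, then the conclusion of Part 1 holds for this equation and every $0<c<c_0$, with $A$ depending also on $c_0$. No rate larger than the spectral gap is possible.
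\end{enumerate}
\end{thm}

\begin{remark}[{\bf Prefactor one}]
In Parts 1 and 3, the metric
\[
d(x,y)=|x-y|_1+(c+L/2)\int_0^\infty e^{ct}\,\E|X_t-Y_t|_1\,dt
\]
is equivalent to $|x-y|_1$ with dimension-free constants. Since $\frac d{dt}|X_t-Y_t|_1\le\frac L2|X_t-Y_t|_1$, the function $t\mapsto e^{ct}\E[d(X_t,Y_t)]$ is decreasing. This is the form of contractivity obtained in \cite[Theorem 1]{E}.
\end{remark}

\begin{remark}[{\bf Limitations}]
The constant $A$ produced by the proof is very large. For vector-valued components or interactions that are not attractive, we have no improvement on Section \ref{res1}.
\end{remark}

\subsection{Consequences and examples}

We call the system an \emph{even ferromagnet} if \eqref{ass} holds, $V(x)=x^2/2$, $U$ is even, and $U'$ is convex on $[0,\infty)$. In this case
\begin{equation}\label{dss}
\Cov_{\mu_{\tau,h}}(x^i,x^j)\le\mu_{\tau,0}(x^ix^j)\le\mu_{0,0}(x^ix^j).
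\end{equation}
The first bound is the inequality of Ding, Song and Sun \cite{DSS}. See \cite[Section 2]{BD} for quartic $U$, and \cite{ABBD,Ho} for the general case. The second bound follows from Griffiths' second inequality. Hence Theorem \ref{thmmain} gives:

\begin{cor}[{\bf Even ferromagnets}]\label{coreven}
Consider any family of even ferromagnets with common $L,q,\alpha$, and with $\tau=0$, $h=0$. Then \eqref{goal} holds with common constants if and only if $\max_i\sum_j\mu_{0,0}(x^ix^j)$ is bounded over the family.
\end{cor}

\begin{cor}[{\bf Nearest neighbour and mean-field interactions}]\label{corex}
Assume \eqref{ass}.
\begin{enumerate}
\item Let $n\ge3$, with $a_{ij}=\alpha/2$ if $i-j\equiv\pm1\pmod n$ and $a_{ij}=0$ otherwise. Then \eqref{goal} holds uniformly in $n,\tau,h$ for every $\alpha>0$.
\item Consider an even ferromagnet with $U''(0)<0$, $a_{ij}=\alpha/n$ for $i\ne j$, and $\tau=0$, $h=0$. The function $\alpha\mapsto\int xU'(x)e^{-U(x)-\alpha x^2}dx$ has a unique zero $\alpha_c>0$, and \eqref{goal} holds uniformly in $n$ if and only if $\alpha<\alpha_c$.
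\end{enumerate}
\end{cor}

The value $\alpha_c$ is the critical point of the limiting McKean--Vlasov equation, cf.\ \cite{D}.

\section{Proofs for general interactions}\label{pf1}

We begin with a crude estimate. Suppose that $r_t\ge0$ is absorbed at $0$ and satisfies $dr_t\le C(1+r_t)\,dt+2\,dW_t$ before. For $\beta=\beta(C)$ large, $g(r)=r+1-e^{-\beta r}$ satisfies $2g''+C(1+r)g'\le2Cg$. Therefore
\begin{equation}\label{crude}
\E r_t\le(1+\beta)\,e^{2C(t-s)}\,\E r_s\qquad\text{for }s\le t.
\end{equation}
This applies to the reflection coupling of the whole system \eqref{sde}, with $C$ depending on $n$. Thus for bounded Lipschitz $F$, the function
\[
\ell(t)=\max_k\sup_x|\nabla_kp_tF(x)|/w_k
\]
is locally bounded. By parabolic regularity, $p_tF(x)$ is $C^{1,2}$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{thmprod}]
Let $x$ and $y$ differ only in the component $i$, and let $X$ solve \eqref{sde} with $X_0=x$. Put $Y^k=X^k$ for $k\ne i$. Let $Y_0^i=y^i$ and
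\[
dY^i_t=\big(b^i_0(Y^i_t)+\gamma^i(X_t)\big)\,dt+(I-2e_te_t^\top)\,dB^i_t,\qquad e_t=\frac{X^i_t-Y^i_t}{|X^i_t-Y^i_t|},
\]
until $Y^i$ meets $X^i$, and $Y^i=X^i$ afterwards. Before that time, $r_t=|X^i_t-Y^i_t|$ satisfies $dr_t\le-\frac12r_t\kappa_i(r_t)\,dt+2\,dW_t$. By \eqref{ode},
\begin{equation}\label{super}
e^{ct}\,\E f_i(r_t)+\int_0^te^{cs}\,\E\psi_i(r_s)\,ds\le f_i(r_0).
\end{equation}
The process $Y$ solves \eqref{sde} with the additional drift $\gamma(X)-\gamma(Y)$. It\^o's formula for $p_{t-s}F(Y_s)$ thus yields
\begin{equation}\label{basic}
|p_tF(x)-p_tF(y)|\le\E|F(X_t)-F(Y_t)|+w_i\int_0^t\ell(t-s)\,\E\psi_i(r_s)\,ds .
\end{equation}
Let $F$ be $1$-Lipschitz for $d$, and set $\Delta(t)=(e^{ct}\ell(t)-1)^+$. By \eqref{super} and \eqref{basic},
\[
e^{ct}\,|p_tF(x)-p_tF(y)|/w_i\le f_i(r_0)+\int_0^t\Delta(t-s)\,e^{cs}\,\E\psi_i(r_s)\,ds .
\]
Divide by $r_0$, use \eqref{crude}, and let $r_0\to0$. This gives $\Delta(t)\le C_T\int_0^t\Delta(s)\,ds$ for $t\le T$, so $\Delta=0$. Hence $|p_tF(x)-p_tF(y)|\le e^{-ct}w_if_i(r_0)$. Subdividing segments replaces $f_i$ by $\bar f_i$, and changing one component at a time shows that $p_tF$ is $e^{-ct}$-Lipschitz for $d$. Kantorovich duality concludes the proof.
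\end{proof}

\begin{proof}[Proof of Corollary \ref{corrate}]
Note that $2f''-\frac12r\kappa f'=2(\varrho f')'/\varrho$. The function $f_0$ constructed in \cite[Theorem 1]{E} satisfies $f_0'(0)=1$, $f_0'\ge\eps$ and $2(\varrho f_0')'/\varrho\le-c_0f_0$ for some $\eps,c_0>0$. Integration gives $(Gf_0)'\le f_0'/c_0$. Thus $\Theta$ is finite on $[0,c_0)$, and $c_*>0$. The maximum defining $c_*$ is attained by monotone convergence. The function $f=\lambda\sum_mc_*^mG^{m+1}\id$ satisfies $f'(0)=\lambda\Theta(c_*)\le1$, $0<f'\le1/\varrho$ and $f=G(\lambda\,\id+c_*f)$. So it solves \eqref{ode} with $\psi_i(r)=\lambda r$.

Now let $F$ be bounded and $1$-Lipschitz for $|\cdot|_1$. By \eqref{crude}, \eqref{basic} and Gronwall's lemma, $\ell\le C(\kappa,\lambda)$ on $[0,1]$. By \eqref{crude} and \eqref{super}, the right-hand side of \eqref{basic} at $t=1$ is then at most $C\int_0^1\E r_s\,ds\le Cf(r_0)/\lambda$. Hence $p_1F$ is Lipschitz for $d$ with a constant depending only on $\kappa$ and $\lambda$. Since $d(x,y)\le|x-y|_1$, Theorem \ref{thmprod} implies \eqref{goal}.
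\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
We construct systems in which a perturbation is constantly handed on to new particles sitting at the most unstable point.

\emph{Step 1: One particle.} The drift $\hat b(z)=-\frac12z\kappa(2|z|)$ is odd and $C^1$, and $\hat b'$ is a decreasing function of $|z|$. Hence $\hat b$ satisfies \eqref{kappa}. Let $dZ=\hat b(Z)\,dt+dB$ and
\[
k(t)=\E_0\exp\int_0^t\hat b'(Z_s)\,ds .
\]
The process $|Z|$ is stochastically increasing in its initial value, so $\partial_z\E_zZ_t\le k(t)$. The operator $G$ is the Green operator of $2Z$ killed at $0$. By symmetry, killing does not change the mean. Therefore
\[
G^{m+1}\id(r)=\int_0^\infty\frac{t^m}{m!}\,2\,\E_{r/2}Z_t\,dt\le r\int_0^\infty\frac{t^m}{m!}\,k(t)\,dt ,
\]
and $\Theta(c')\le\int_0^\infty e^{c't}k(t)\,dt$ for $c'\ge0$. We will show that
\begin{equation}\label{renewal}
M(T):=\sum_{m\ge0}\lambda^mk^{*(m+1)}(T)\le Ae^{-cT}\qquad\text{for all }T>0.
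\end{equation}
Taking Laplace transforms then gives $\lambda\Theta(c')<1$ for $0\le c'<c$, which proves the theorem.

\emph{Step 2: An idealized system.} Let $t_i=iT/N$. Particle $0$ starts at $z$ at time $0$. Particle $i\in\{1,\dots,N-1\}$ starts at $0$ at time $t_i$. From its starting time on, each particle satisfies
\[
dX^i_t=\Big(\hat b(X^i_t)+\lambda1_{[t_i,t_{i+1})}(t)\sum_{l<i}X^l_t\Big)dt+dB^i_t .
\]
Let $\Psi_N(z)=\E\sum_iX^i_T$. We claim that $\liminf_N\Psi_N'(0)\ge M(T)$.

Take $z=0$, and let $Z^i$ solve the same equations with $\lambda=0$. These processes are independent and centered, with bounded variances. Hence $\eta_i=\E\sup_{t_i\le t\le T}|X^i_t-Z^i_t|$ satisfies $\eta_i\le CN^{-1}(\sqrt N+\sum_{l<i}\eta_l)$, and so $\max_i\eta_i=O(N^{-1/2})$. With $i(s)=\lfloor Ns/T\rfloor$, $s_0=0$ and $s_{m+1}=T$, the variational equation gives
\[
\Psi_N'(0)=\sum_{m\ge0}\lambda^m\int_{0<i(s_1)<\dots<i(s_m)<N}\E\prod_{l=0}^m\exp\Big(\int_{s_l}^{s_{l+1}}\hat b'\big(X^{i(s_l)}_s\big)\,ds\Big)\,ds_1\cdots ds_m .
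\]
For fixed $0<s_1<\dots<s_m<T$, the expectation tends to $\prod_lk(s_{l+1}-s_l)$ by bounded convergence. The claim follows from Fatou's lemma.

\emph{Step 3: Approximation by admissible systems.} It remains to show that $|\Psi_N(z)-\Psi_N(0)|\le Ae^{-cT}|z|$. For an admissible system, \eqref{goal} bounds the Kantorovich distance between the two laws of $\sum_{i<N}X^i_T$ by $Ae^{-cT}|z|$. This bound is preserved under convergence in probability.

First, it extends to bounded perturbations $\gamma(t,x)$ that are Lipschitz in $t$ and satisfy \eqref{lip} in $x$. To see this, add $n'$ independent particles starting at $1$ with drift $\hat b(z)-Cz$, where $C>\hat b'(0)^+$. Their mean $m(t)$ is positive and equals the mean of the process killed at $0$. Thus $e^{\eps t}m(t)$ decreases for some $\eps>0$, and there is a Lipschitz function $\sigma$ with $\sigma(m(t))=t$ on $[0,T]$. In $\gamma(t,x)$, replace $t$ by $\sigma$ of the empirical mean of the new particles. The Lipschitz constant in each new variable is $O(1/n')$, so \eqref{lip} holds for large $n'$. The law of large numbers and Gronwall's lemma give convergence as $n'\to\infty$. By mollifying in $t$, we may also allow piecewise constant time dependence.

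Now let particle $0$ be as in Step 2. Start each particle $i\ge1$ at $R+1$, with $b_0^i(x)=\hat b(x)-K(x-R)^+$ and
\[
\gamma^i(t,x)=K1_{[0,t_i-\delta)}(t)-\frac{R+1}\delta1_{[t_i-\delta,t_i)}(t)+\lambda1_{[t_i,t_{i+1})}(t)\sum_{l<i}\big((-R)\vee x^l\wedge R\big).
\]
Then \eqref{kappa} and \eqref{lip} hold. Let $\delta\to0$ and then $K\to\infty$. The first term holds the particle at $R+1$, and the second moves it to $0$ at time $t_i$. So the system converges in probability to the idealized one on the event that the latter stays in $(-R,R)^N$. Letting $R\to\infty$ proves \eqref{renewal}.
\end{proof}

\section{Monotone couplings and convergence to equilibrium}\label{pf2}

In this section and the next, constants $C$ depend only on $L,q,\alpha,\chi$ and on the rates being considered.

Let $b=-\frac12\nabla H_{\tau,h}$. The symmetric matrix $\nabla b$ has off-diagonal entries in $[0,a_{ij}]$ and column sums at most $L/2$. Hence two solutions driven by the same path remain ordered if their initial values, and any additional drifts, are ordered. In particular, $\mu_{\tau,h}$ is stochastically increasing in $h$, so $x^j$ has nonnegative covariance with increasing functions. The derivative $D(s,t)=\partial X_t/\partial X_s$ of the flow satisfies
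\begin{equation}\label{jac}
0\le D(s,t)\le\bar D(t-s)\ \text{ entrywise},\qquad\sum_iD_{ij}(s,t)\le e^{L(t-s)/2},
\end{equation}
where $\bar D(t)=e^{Lt/2}e^{ta}$. With $S(x)=\sum_ix^i$, the quantity to be estimated is
\[
v_t^j(x)=\partial_jp_tS(x)=\E_x\sum_iD_{ij}(0,t)>0 .
\]
Indeed, $\E|X_t-Y_t|_1\le\sup_{j,z}v^j_t(z)\,|x-y|_1$ for the synchronous coupling. By the Markov property, this supremum is submultiplicative in $t$.

We will also use a maximum principle. By \eqref{ass}, $U'(y+z)-U'(y)\ge\eps_0z^{1+q}-Lz$ for $z\ge0$, where $\eps_0=\eps_0(L,q)>0$. Let $X,Y$ be synchronously coupled solutions with fields $h,h'$, and let $z_t=\max_i(X^i_t-Y^i_t)$. At a maximizing index the interaction terms contribute a nonpositive amount. Therefore
\begin{equation}\label{max}
2\dot z\le(L-\tau)z-\eps_0z^{1+q}+\max_i(h^i-h'^i)\qquad\text{a.e. on }\{z>0\}.
\end{equation}

Assume \eqref{chi} from now on. Both \eqref{ass} and \eqref{chi} are preserved when $U$ is replaced by $U+\tau x^2/2$. It thus suffices to study the dynamics for $\tau=0$. We write $\mu_h=\mu_{0,h}$, and we denote the mean of $\mu_{\tau,h}$ by $m_\tau(h)$, with $m=m_0$.

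The first lemma uses stochastic localization \cite{El} in the manner of Mikulincer and Shenfeld \cite{MS}. Its second assertion is known, cf.\ \cite{BD,CE}.

\begin{lemma}\label{static}
For every increasing Lipschitz function $F\in C^1(\R^n)$ and every $h$,
\begin{equation}\label{shift}
2c_\chi\Cov_{\mu_h}(S,F)\le\mu_h\Big(\sum_j\partial_jF\Big).
\end{equation}
Moreover, $\mu_h$ satisfies a logarithmic Sobolev inequality with a constant depending only on $L$ and $\chi$.
\end{lemma}

\begin{proof}
For $\tau>L$, letting $t\to\infty$ in \eqref{max} gives $|m_\tau(h)-m_\tau(h')|_\infty\le|h-h'|_\infty/(\tau-L)$. The derivative of $m_\tau$ is a symmetric covariance matrix with nonnegative entries. Hence $m_\tau$ is Lipschitz, both for $|\cdot|_\infty$ and for $|\cdot|$, with constant $\chi_\tau=\min(\chi,1/(\tau-L)^+)$. Let $E(\tau)=\exp\int_0^\tau\chi_s\,ds$. Then $E(\tau)=(\tau-L)/(2c_\chi)$ for $\tau\ge L+1/\chi$.

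Let $x\sim\mu_h$ and $y_\tau=h+\tau x+B_\tau$, with an independent Brownian motion $B$. The conditional law of $x$ given $(y_s)_{s\le\tau}$ is $\mu_{\tau,y_\tau}$. So $dy_\tau=m_\tau(y_\tau)\,d\tau+dW_\tau$ for a Brownian motion $W$, and $y_\tau/\tau\to x$. If $y'$ solves this equation with data $h'$ and $W+k$, then in either norm,
\[
|y_\tau-y'_\tau|\le E(\tau)\Big(|h-h'|+\int_0^\tau\frac{|\dot k_s|}{E(s)}\,ds\Big).
\]
Take $k=0$ and $h'=h+\theta\one$ with $\theta>0$. We obtain a coupling of $\mu_h$ and $\mu_{h'}$ at $\ell^\infty$ distance at most $\theta/(2c_\chi)$. Thus $\mu_{h'}(F)\le\mu_h\big(F(\cdot+\theta\one/(2c_\chi))\big)$, and \eqref{shift} follows as $\theta\to0$.

Taking $h'=h$ shows that for large $\tau$, $y_\tau/\tau$ is Lipschitz in Cameron--Martin directions with constant $(2c_\chi)^{-1}(\int_0^\infty E^{-2})^{1/2}$. Gross' inequality on Wiener space \cite{G} gives the second assertion.
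\end{proof}

\begin{lemma}\label{conv}
For all $h,x,i$ and $t\ge1$,
\begin{equation}\label{unif}
|\E_xX^i_t-m^i(h)|\le Ce^{-c_\chi t}\qquad\text{and}\qquad\mu_h(v_t^i)\le Ce^{-c_\chi t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_t$ be the semigroup with field $h$, and let $F\in C^1$ be Lipschitz. It\^o's formula along a stationary solution with field $h+k$ gives
\begin{equation}\label{duhamel}
\mu_{h+k}(F)-\mu_{h+k}(p_tF)=\frac12\int_0^t\mu_{h+k}(k\cdot\nabla p_sF)\,ds .
\end{equation}
Let $F$ be increasing, $\theta_s=\theta e^{-c_\chi s}$ and $\nu_s=\mu_{h+\theta_s\one}$. Then
\[
\frac d{ds}\nu_s(p_{t-s}F)=\theta_s\Big[\frac12\nu_s\Big(\sum_j\partial_jp_{t-s}F\Big)-c_\chi\Cov_{\nu_s}(S,p_{t-s}F)\Big].
\]
The bracket is nonnegative by \eqref{shift}. Hence
\begin{equation}\label{sandwich}
\mu_{h+\theta\one}(p_tF)\le\mu_{h+\theta e^{-c_\chi t}\one}(F)\qquad\text{for }\theta\ge0,
\end{equation}
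and the reverse inequality holds for $\theta\le0$.

Choose $K=K(L,q)$ so large that $K+\eps_0z^{1+q}-Lz>0$ on $[0,\infty)$ and $\int_0^\infty2\,dz/(K+\eps_0z^{1+q}-Lz)<1$. By \eqref{max}, at time $1$ a solution with any initial value lies below a stationary solution with field $h+K\one$. Now \eqref{sandwich} and \eqref{chi} give $\E_xX^i_t\le m^i(h)+\chi Ke^{-c_\chi(t-1)}$. The lower bound is symmetric.

Differentiating \eqref{duhamel} at $k=0$ yields
\begin{equation}\label{response}
\Cov_{\mu_h}(x^i,p_sS)-\Cov_{\mu_h}(x^i,p_tS)=\frac12\int_s^t\mu_h(v^i_r)\,dr .
\end{equation}
By reversibility, and by differentiating \eqref{sandwich} at $\theta=0$,
\[
0\le\Cov_{\mu_h}(x^i,p_sS)=\Cov_{\mu_h}(S,p_sx^i)\le\chi e^{-c_\chi s}.
\]
Since $v^i_t\le e^{L/2}v^i_r$ for $r\in[t-1,t]$, the second bound follows from \eqref{response} with $s=t-1$.
\end{proof}

\section{From equilibrium to arbitrary initial values}\label{pf3}

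Fix $h$ and write $\mu=\mu_h$. The following lemma is the main step. It upgrades a bound on the average of $v_t^j$ to a pointwise bound.

\begin{lemma}\label{key}
Assume \eqref{chi}, and suppose that $\mu(v^j_t)\le C_0e^{-c_0t}$ for all $j$ and $t\ge0$. Then for $0<c<c_0$,
\[
\sup_{j,x}v^j_t(x)\le Ae^{-ct}\qquad\text{for all }t\ge0,
\]
where $A$ depends only on $L,q,\alpha,\chi,C_0,c_0,c$.
\end{lemma}

We outline the argument. If $v_t^j(x)$ is large, then the noise that makes it large amounts to an additional drift of energy $O(t)$. At a given scale, we split this drift into three parts. The first is dominated by a fixed summable field, and its effect is controlled by \eqref{chi}. The third is too remote or too short-lived to matter. At a suitable scale, the intermediate part has little energy and can be removed by a change of measure. The process is then close enough to equilibrium for hypercontractivity to apply.

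Let $K_0=L/2+2\alpha$. To measure proximity to a site $j$, we use the weights
\[
\omega^j=\sum_{m\ge0}(2\alpha)^{-m}a^me_j,\qquad\|x\|_j=\sum_i\omega^j_i|x^i| .
\]
They satisfy $e_j\le\omega^j$, $|\omega^j|_1\le2$, $a\omega^j\le2\alpha\omega^j$ and $\bar D(t)\omega^j\le e^{K_0t}\omega^j$. Consequently, if two solutions have the same initial value and noise, and their drifts differ by $u$, then
\begin{equation}\label{gronwall}
\|X_t-X'_t\|_j\le e^{K_0t}\int_0^t\|u_s\|_j\,ds .
\end{equation}

\begin{lemma}\label{smooth}
There is a constant $K_1$ such that $|v^j_T(x)-v^j_T(y)|\le e^{K_1T}\|x-y\|_j$ for $T\ge1$.
\end{lemma}

\begin{proof}
Write $D=D(0,s)$ and $\bar D=\bar D(T)$. By the second variational equation and \eqref{jac},
\[
|\partial_k\partial_jS(X_T)|\le e^{LT/2}\int_0^T\sum_i\Big(\tfrac12|U'''(X^i_s)|D_{ik}D_{ij}+L\sum_la_{il}(D_{ik}+D_{lk})(D_{ij}+D_{lj})\Big)ds .
\]
Integrating $\dot D_{ij}\le-\frac12U''(X^i)D_{ij}+(aD)_{ij}$ gives $\frac12\int_0^TU''(X_s^i)D_{ij}\,ds\le\bar D_{ij}$. By \eqref{ass}, it follows that $\int_0^T|U'''(X_s^i)|D_{ij}\,ds\le CT\bar D_{ij}$. Hence
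\[
|\partial_k\partial_jS(X_T)|\le CTe^{LT/2}(\bar D^2+\bar Da\bar D)_{kj}\le e^{K_1T}\omega^j_k .\qedhere
\]
\end{proof}

In the next two lemmas, the hypotheses of Lemma \ref{key} are in force and $c_1\in(c,c_0)$ is fixed. All constants, and the meaning of ``large $T$'', depend only on $c_1$ and the parameters listed there.

\begin{lemma}\label{stable}
There is $\eps\in(0,1)$ such that for large $T$ and all $j$,
\[
\mu\Big\{y:\sup_{|z|\le e^{3\eps T}}v^j_T(y+z)>e^{-c_1T}\Big\}\le e^{-2\eps T}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{static} and \cite{G}, there is $\vartheta>0$ such that $\|p_sF\|_{L^r(\mu)}\le\|F\|_{L^{1+\eta}(\mu)}$ for $\eta>0$ and $r=1+\eta e^{\vartheta s}$. Since $\nabla^2H_{0,h}\ge-L$, Wang's Harnack inequality \cite{W97} states that for bounded $F\ge0$,
\[
p_1F(y+z)\le\big(p_1F^r(y)\big)^{1/r}\exp\big(C|z|^2/(r-1)\big).
\]
By \eqref{jac} and the Markov property, $v^j_T\le\sum_k\bar D_{kj}(s+1)\,p_1p_sv^k_{T-s-1}$. Choose $s=6\eps T/\vartheta$. The three inequalities combine to
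\[
\int\sup_{|z|\le e^{3\eps T}}v^j_T(y+z)\,\mu(dy)\le e^{C/\eta}\,e^{K_0(s+1)}\max_k\|v^k_{T-s-1}\|_{L^{1+\eta}(\mu)} .
\]
Moreover, $\mu((v_t^k)^{1+\eta})\le C_0e^{(\eta L/2-c_0)t}$. If $\eta$ and then $\eps$ are chosen small enough, the right-hand side is at most $e^{-(c_1+2\eps)T}$ for large $T$. Now apply Markov's inequality.
\end{proof}

We use two standard facts on the relative entropy $\mathcal H$, cf.\ \cite{L}. First, if $B$ is a Brownian motion and $u$ is adapted, then the law of $B+\int u\,ds$ has entropy at most $\frac12\E\int|u|^2ds$ relative to Wiener measure $\P$. Secondly, if $\mathcal H(\Q|\P)<\infty$, then under $\Q$ the coordinate process is a Brownian motion with an adapted drift $u$ satisfying $\frac12\E_\Q\int|u|^2ds=\mathcal H(\Q|\P)$.

\begin{lemma}\label{block}
There are $M\in\mathbb N$ and $K_2>1$ such that the following holds for large $T$. Let $\bar\omega\ge0$ be a deterministic vector with $|\bar\omega|_1\le T^2$. Suppose that $dX=(b(X)+u)\,ds+dB$ on $[0,MT]$, with an arbitrary, possibly random, initial value. Suppose that $u=u_1+u_2+u_3$ with adapted processes satisfying
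\[
|u_1^i|\le e^{\eps T}\bar\omega_i\quad\text{for all }i,\qquad\|u_3\|_j\le e^{-K_2T}|u|^2 .
\]
Then
\[
\P\big[v^j_T(X_{MT})>2e^{-c_1T}\big]\le\frac1{\eps T}\Big(1+\E\int_0^{MT}|u_2|^2ds\Big)+e^{-T}\,\E\int_0^{MT}|u|^2ds .
\]
\end{lemma}

\begin{proof}
Choose $M$ with $c_\chi M\ge K_1+c_1+2$, and let $K_2=K_0M+K_1+c_1+2$. Let $Y_0\sim\mu$ be independent of everything else. We consider four processes driven by $\hat B=B+\int u_2\,ds$:
\begin{itemize}
\item $Y$ starts at $Y_0$ and has drift $b$;
\item $X'$ starts at $X_0$ and has drift $b+u_1$;
\item $Z^+$ and $Z^-$ start at $X_0\vee Y_0$ and $X_0\wedge Y_0$, and have drifts $b\pm e^{\eps T}\bar\omega$.
\end{itemize}
Both $Y$ and $X'$ lie between $Z^-$ and $Z^+$. Let $\Delta=Z^+_{MT}-Z^-_{MT}$.

Suppose first that $\hat B$ is a Brownian motion independent of $(X_0,Y_0)$. By \eqref{unif},
\[
\E\Delta^i\le\delta^i+Ce^{-c_\chi MT},\qquad\text{where }\delta=m(h+2e^{\eps T}\bar\omega)-m(h-2e^{\eps T}\bar\omega).
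\]
By \eqref{chi}, $|\delta|_1\le4\chi T^2e^{\eps T}$. With $I=\{i:\delta^i>e^{-c_\chi MT}\}$, we obtain
\[
\E\sum_{i\in I}\Delta^i\le CT^2e^{\eps T},\qquad\E\sum_{i\notin I}\omega^j_i\Delta^i\le Ce^{-c_\chi MT}.
\]
Also $Y_{MT}\sim\mu$. By Markov's inequality and Lemma \ref{stable}, the three bounds
\begin{equation}\label{good}
\sum_{i\in I}\Delta^i\le e^{3\eps T},\qquad
\sum_{i\notin I}\omega^j_i\Delta^i\le\tfrac12e^{-(K_1+c_1)T},\qquad
\sup_{|z|\le e^{3\eps T}}v^j_T(Y_{MT}+z)\le e^{-c_1T}
\end{equation}
hold with probability at least $1-e^{-\eps T}$ for large $T$.

The event \eqref{good} is determined by $(X_0,Y_0,\hat B)$. The true law of this triple has entropy $\mathcal H\le\frac12\E\int|u_2|^2ds$ relative to the law just considered. By the entropy inequality, \eqref{good} fails with true probability at most $(\mathcal H+\log2)/(\eps T)$.

Suppose now that \eqref{good} holds and that $\int|u|^2ds\le e^T$. By \eqref{gronwall}, $\|X_{MT}-X'_{MT}\|_j\le\frac12e^{-(K_1+c_1)T}$. Let $z$ equal $X'_{MT}-Y_{MT}$ on $I$ and $0$ elsewhere. Then $|z|\le e^{3\eps T}$ and $\|X_{MT}-Y_{MT}-z\|_j\le e^{-(K_1+c_1)T}$. Lemma \ref{smooth} gives $v^j_T(X_{MT})\le2e^{-c_1T}$. Markov's inequality for $\int|u|^2ds$ completes the proof.
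\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Choose large integers $N$ and $T_1$, integers $T_2,\dots,T_N$ with $\eps T_{l+1}\ge K_2T_l$, and a large common multiple $t$ of $T_1,\dots,T_N$. These choices, specified below, depend only on the parameters in the lemma. By submultiplicativity and \eqref{jac}, it suffices to show that $v^j_t(x)\le e^{-ct}$ for this $t$ and all $j,x$. Suppose that $v:=v^j_t(x)>e^{-ct}$.

\emph{Step 1: Change of measure.} For a sequence of sites $\xi=(\xi_0,\dots,\xi_t)$ with $\xi_0=j$, let
\[
\Pi(\xi)=\prod_{m<t}D_{\xi_{m+1}\xi_m}(m,m+1),\qquad\bar\Pi(\xi)=\prod_{m<t}\bar D_{\xi_{m+1}\xi_m}(1).
\]
Then $\sum_\xi\E_x\Pi(\xi)=v$, so $\Q(\xi,dB)=v^{-1}\Pi(\xi)\,\P(dB)$ is a probability measure. Let $\Q^\xi$ be the conditional law of $B$ given $\xi$. Its density is at most $\bar\Pi(\xi)/\E_x\Pi(\xi)$. By Jensen's inequality,
\[
\E_\Q\,\mathcal H(\Q^\xi|\P)\le\log\Big(v^{-1}\sum_\xi\bar\Pi(\xi)\Big)\le(K_0+c)\,t .
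\]
Under $\Q^\xi$, the process $X$ therefore has an additional adapted drift $u$, and
\begin{equation}\label{energy}
\E_\Q\int_0^t|u|^2ds\le K_3t,\qquad K_3=2(K_0+c).
\end{equation}

Let $T$ divide $t$, and put $R_k=v_T^{\xi_{kT}}(X_{kT})$ for $0\le k<t/T$. Summing over $\xi$ and conditioning block by block, starting with the last one, gives $\sum_\xi\E_x[\Pi(\xi)\prod_kR_k^{-1}]=1$. That is, $\E_\Q\prod_kR_k^{-1}=1/v$. By Jensen's inequality,
\begin{equation}\label{jensen}
\log v\le\sum_k\E_\Q\log R_k .
\end{equation}

\emph{Step 2: Choice of a scale.} Let $\Omega_l(s)=\sum_{m:|m-s|\le MT_l}\omega^{\xi_m}$. At scale $l$, split $u=u_1+u_2+u_3$ coordinatewise by
\[
u_1^i=u^i\,1\{|u^i|\le e^{\eps T_l}\Omega_l^i\},\qquad u_3^i=u^i\,1\{|u^i|>e^{K_2T_l}\Omega^i_l\}.
\]
Since $\Omega_l$ increases with $l$ and $\eps T_{l+1}\ge K_2T_l$, the intermediate parts $u_2$ belonging to different scales have disjoint supports. By \eqref{energy}, there is a scale $l$ with $\E_\Q\int_0^t|u_2|^2ds\le K_3t/N$. Fix this scale, and let $T=T_l$.

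\emph{Step 3: Most blocks contract.} For $M\le k<t/T$, we apply Lemma \ref{block} under $\Q^\xi$ on the interval $[(k-M)T,kT]$. We use the site $\xi_{kT}$ and the vector $\bar\omega=\sum_{m:|m-kT|\le2MT}\omega^{\xi_m}$, which are deterministic given $\xi$. On this interval, $\omega^{\xi_{kT}}\le\Omega_l(s)\le\bar\omega$. Moreover, $|\bar\omega|_1\le2(4MT+1)\le T^2$ for large $T$. So the hypotheses of the lemma are satisfied.

Almost every time lies in at most $M$ of these intervals. The expected fraction of all indices $k$ with $R_k>2e^{-c_1T}$ is therefore at most
\[
\delta=\frac{MT}t+\frac1{\eps T}+\frac{MK_3}{\eps N}+MK_3Te^{-T}.
\]
Since always $R_k\le e^{LT/2}$, \eqref{jensen} yields
\[
t^{-1}\log v\le-c_1+T^{-1}\log2+\delta\,(c_1+L/2).
\]
If $N$, $T_1$ and $t/T_N$ are large enough, the right-hand side is less than $-c$, whichever scale was selected. This contradicts $v>e^{-ct}$.
\end{proof}

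\begin{proof}[Proof of Theorem \ref{thmmain}]
Part 1 follows from Lemmas \ref{conv} and \ref{key}.

For Part 2, \eqref{goal} implies $v^i_t\le Ae^{-ct}$, and hence $\Cov_\mu(x^i,p_tS)\to0$. The identity \eqref{response} does not rely on \eqref{chi}. With $s=0$ and $t\to\infty$ it gives $\Cov_\mu(x^i,S)\le A/(2c)$.

For Part 3, transitivity and the spectral theorem give
\[
\mu(v^j_t)=n^{-1}\mu(\nabla S\cdot\nabla p_tS)\le e^{-c_0t}\,n^{-1}\mu(|\nabla S|^2)=e^{-c_0t},
\]
so Lemma \ref{key} applies. Finally, \eqref{goal} implies $\Var_\mu(p_tF)=O(e^{-2ct})$ for every Lipschitz function $F$. These functions are dense in $L^2(\mu)$, so the spectral gap is at least $c$.
\end{proof}

\section{Application to nearest neighbour and mean-field interactions}\label{pf4}

\begin{proof}[Proof of Corollary \ref{corex}, Part 1]
We verify \eqref{chi} with a constant depending only on $L,q,\alpha$. Let $\zeta(\theta)$ be the largest root of $\eps_0z^{1+q}-Lz=\theta$. By \eqref{max}, changing one field by at most $1$ changes the means by at most $\zeta(1)$. Integrating in the field gives $\mu_{\tau,h}(e^{\pm(x^i-m_\tau^i(h))})\le e^{\zeta(1)}$, and so $\Var(x^i)\le C$.

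Given $x^n$, the variables $x^1,\dots,x^{n-1}$ form a chain with both boundary values equal to $x^n$. Fix the right boundary value. Read from the left, the chain is Markov. Let $\nu_y$ be the law of $x^{i+1}$ given $x^i=y$, and let $r=|y-y'|$. The proof of \eqref{max} applies to the conditioned systems, with $\alpha r$ in place of the field difference. Hence
\[
W_{\ell^1}(\nu_y,\nu_{y'})\le\zeta(\alpha r)\le r/2+C_1 .
\]
The function $\log(d\nu_y/d\nu_{y'})$ is $\alpha r$-Lipschitz. Thus $\mathcal H(\nu_y|\nu_{y'})+\mathcal H(\nu_{y'}|\nu_y)\le\alpha r(r/2+C_1)$. Two laws with relative entropy $\mathcal H$ have common mass at least $\frac12e^{-\mathcal H}$. For $r\le4C_1$, the common mass of $\nu_y$ and $\nu_{y'}$ is therefore at least some $\delta>0$.

Use an optimal coupling that leaves the common mass in place, and keep the chains together once they meet. As in Harris' theorem \cite{HM}, consider $\Psi(r)=r+K1_{\{r>0\}}$ with $K=2C_1/\delta$. After one step, its expectation is at most $\frac34r+K$ if $r>4C_1$, and at most $\frac12r+(1-\delta/2)K$ if $0<r\le4C_1$. So $\E\Psi$ decays geometrically along the chain.

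Changing the two boundary values one after the other, we find that $g(y)=\E[S\,|\,x^n=y]$ satisfies $|g(y)-g(y')|\le C(1+|y-y'|)$. Hence $\Cov(x^n,S)\le C(1+\Var(x^n))\le C$. The same argument applies at every site, and Theorem \ref{thmmain} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corex}, Part 2]
Let $\nu\propto e^{-U(x)-\alpha x^2}$, and let $\sigma^2$ be its variance. Integration by parts gives $\nu(xU')=1-2\alpha\sigma^2$. The function $U'$ has a unique positive zero $x_0$. The integral $\int xU'e^{-U-\alpha(x^2-x_0^2)}dx$ is strictly decreasing in $\alpha$, positive at $0$, and tends to $-\infty$. Thus $\alpha_c$ is well defined, and $\alpha<\alpha_c$ if and only if $2\alpha\sigma^2<1$.

We have $\mu_{0,0}=Z_n^{-1}e^{\alpha S^2/n}\nu^{\otimes n}$. By Corollary \ref{coreven}, we must decide when $\mu_{0,0}(S^2)/n$ is bounded. This is a classical computation.

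Suppose that $2\alpha\sigma^2<1$. Write $e^{\alpha S^2/n}=\E e^{yS}$ with $y\sim N(0,2\alpha/n)$. Then $\mu_{0,0}$ is a mixture over $y$ of product measures, whose factors have variance at most $\sigma^2$ by \eqref{dss} for a single site. The potential of the mixing law has second derivative at least $n(1/(2\alpha)-\sigma^2)$. Decomposing the variance gives
\[
\frac{\mu_{0,0}(S^2)}n\le\sigma^2+n\sigma^4\Var(y)\le\frac{\sigma^2}{1-2\alpha\sigma^2}.
\]

Suppose that $2\alpha\sigma^2\ge1$. The central limit theorem and Fatou's lemma give $Z_n\to\infty$. Hence $\mu_{0,0}(|S|\le R\sqrt n)\le e^{\alpha R^2}/Z_n\to0$ for every $R$, and $\mu_{0,0}(S^2)/n\to\infty$.
\end{proof}

\end{document}
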